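\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}[2]{\langle #1|#2\rangle}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\oE}{\overline{E}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp pointwise decay at thresholds]{Sharp pointwise decay at thresholds from a commutator inequality}
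\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the abstract decay estimates of Georgescu, Larenas and Soffer from the identity $[H,\ii A]=\theta(H)$ to a commutator inequality in time average, with an arbitrary Lipschitz function $\theta$. For every pair $H,A$ satisfying our assumptions we determine the rate of decay up to a constant factor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The rate at which solutions of a dispersive equation decay is usually decided at the thresholds of the Hamiltonian $H$. The model result is the estimate of Jensen and Kato \cite{JK},
\[
\|\jap{x}^{-s}\e^{-\ii tH}P_c(H)\jap{x}^{-s}\|=O(t^{-3/2}),
\]
for $H=-\Delta+V$ in $\R^3$, where $V$ decays fast enough, $s$ is large, and zero is neither an eigenvalue nor a resonance. Its proof starts from the kernel of the free resolvent.

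Commutator methods need no such explicit information. If $H$ is regular enough with respect to a self-adjoint operator $A$, and the strict Mourre estimate \cite{Mo} holds on an open interval $J$, then
\[
\|\jap{A}^{-s}\e^{-\ii tH}\varphi(H)\jap{A}^{-s}\|=O(t^{-s}),\qquad \varphi\in C_c^\infty(J).
\]
See \cite{JMP,HSS}, and \cite{BG,Kr} for the optimal regularity theory of the resolvent. Here the cutoff $\varphi$ removes the thresholds. The weakly conjugate operator method (see \cite{Ri}) does reach them, but gives decay in the sense of $L^2$ in time. For asymptotically Euclidean Laplacians, pointwise decay was obtained from Mourre estimates uniform at low energy by Bony and H\"afner \cite{BH}, and with the sharp rate by Bouclet and Burq \cite{BB}; see also \cite{Ro}.

An abstract theory of pointwise decay which includes thresholds was proposed by Georgescu, Larenas and Soffer \cite{GLS}. Set $\psi_u(t)=\bk{u}{\e^{\ii tH}u}$ and let $\ce$ be the space of vectors with $\psi_u\in L^2(\R)$. They assume the identity
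\begin{equation}\label{eq:id}
H':=[H,\ii A]=\theta(H),
\end{equation}
where $\theta$ has at most one zero, which is simple and lies at the origin. Their main results \cite[Theorems 4.8 and 6.3]{GLS} say that, for odd $k$,
\begin{equation}\label{eq:gls}
u=|H|^{(k-1)/4}v,\quad A^jv\in\ce\ \ (0\le j\le k)\quad\Longrightarrow\quad \psi_u(t)=O(t^{-k/2}).
\end{equation}
They point out that \eqref{eq:id} does not survive small perturbations, and that the condition $Av\in\ce$ is restrictive. Larenas and Soffer \cite{LS} allowed $H'=cH+K$ with a remainder $K$ built from Kato-smooth operators. They treated $k=1$ and $k=3$, under further conditions on $\ce$, and left the higher orders aside.

In this paper we work under the following assumptions, stated precisely in Section \ref{s:comm}.
\begin{itemize}
\item[a)] $\theta$ is any real Lipschitz function. Its zeros, the thresholds, may form an arbitrary closed set.
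\item[b)] The first $N+1$ commutators of $H$ with $A$ are bounded as forms by $C|\theta|(H)$.
\item[c)] Where $\pm\theta>0$, the inequality $\pm H'\ge c|\theta|(H)$ holds in time average. In particular, a Kato-smooth error of any size is allowed.
\end{itemize}
Our main result, Theorem \ref{th:main}, is a two-sided estimate. For every such pair $H,A$, every weight $m$ in a natural symbol class, and uniformly in $t\in\R$,
\[
\sup_v|\psi_{m(H)v}(t)|\asymp\big\|m^2\jap{t\theta}^{-N}\big\|_{L^2(\sigma(H)\cap\{\theta\ne0\})},
\]
where the supremum is over the $v$ such that $v,Av,\dots,A^Nv$ lie in the unit ball of $\ce$. There is also a version for spectral densities in $L^p$, $1\le p<\infty$. At a simple threshold we obtain the following (Theorem \ref{th:simple}).
\begin{itemize}
\item The conclusion of \eqref{eq:gls} holds for all real $k\ge1$ without the identity \eqref{eq:id}. The condition $A^jv\in\ce$ is needed only for $j\le N$, where $N$ is the least integer larger than $k/2$. No smaller $N$ works for any admissible $H\ne0$.
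\item If $v\in\ce\cap D(A^N)$ but the $A^jv$ are not required to lie in $\ce$, the exact rate is $t^{-2Nk/(4N+1)}$. In particular, dropping $Av\in\ce$ in the case $k=1$ of \eqref{eq:gls} turns $t^{-1/2}$ into $t^{-2/5}$.
\end{itemize}
The number of commutators in b) cannot be reduced. If $H\ge0$ and $H'\ge cH$, one may replace b) by form boundedness of all commutators, with no vanishing at the threshold. This costs a factor $t^\eps$ (Theorem \ref{th:eps}), and some loss is then unavoidable.

The decomposition into energy shells on which the commutator bounds are uniform follows \cite{BH,BB}. The estimates on a single shell (Section \ref{s:local}) are of a known type. We prove them in the form we need by Mourre's method of differential inequalities \cite{Mo,JMP,BG}, applied to a contraction; for this method in discrete time see \cite{AB,Kr}. Time averages of commutators were used to obtain decay by Richard and Tiedra de Aldecoa \cite{RT}. Two further ingredients are needed. Without \eqref{eq:id}, the operator $A$ mixes different energies, and we control this by a Poisson average of the spectral measure (Sections \ref{s:eva} and \ref{s:comm}). For the lower bound we construct in every shell a state localized with respect to $A$ (Section \ref{s:states}).

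\section{Evanescent states and thresholds}\label{s:eva}

Let $E$ be the spectral measure of the self-adjoint operator $H$ on $\ch$, and set $E_u(J)=\|E(J)u\|^2$. For $1\le p<\infty$ let $\ce_p$ be the space of $u$ such that $E_u$ has a density $E_u'\in L^p(\R)$, and set
\[
[u]_p=\|E_u'\|_{L^p}^{1/2}.
\]
This is a norm, since $u\mapsto (E_u')^{1/2}$ is subadditive. By Plancherel's theorem, $\ce_2$ is the space $\ce$ of self evanescent states of \cite{GLS}. It is complete for the norm $\|u\|+[u]_2$, by Fatou's lemma applied to $\psi_u$.

Fix $\theta:\R\to\R$ with Lipschitz constant at most $\ell>0$, and set
\[
\Omega=\{\lambda\mid\theta(\lambda)\ne0\},\qquad \Sigma=\Omega\cap\sigma(H).
\]
The integral of $1/|\theta|$ diverges at both ends of each component of $\Omega$. So we may partition $\Omega$ into intervals $I=[a_I,a_I+|I|)$ with $\int_I\dd\lambda/|\theta|=1/\ell$, each having two neighbours. We call them \emph{shells} and reserve the letter $I$ for them. On two adjacent shells $|\theta|$ varies by a factor at most $\e^2<8$. Hence $|\theta|\asymp|I|$ on $I$ and on its neighbours, and adjacent lengths differ by a factor less than $8$. Here and below, the constants in $\lesssim$ and $\asymp$ do not depend on the shell or on time.

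Put
\[
x_I(\lambda)=\frac{\lambda-a_I}{|I|},\qquad K=[-\tfrac1{10},\tfrac{11}{10}],\qquad K_1=[-\tfrac18,\tfrac98],\qquad I^*=x_I^{-1}(K).
\]
The interval $x_I^{-1}(K_1)$ is covered by $I$ and its two neighbours. Fix $\chi\in C_c^\infty(\R)$ supported in $K$, with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$, and let $\chi_I=\chi\circ x_I$.

To any $u\in\ch$ we associate two functions on $\Omega$:
\[
\oE_u=\sum_I\frac{E_u(I)}{|I|}1_I,\qquad
P_u(\lambda)=\int_\R\frac{|\theta(\mu)|}{\theta(\mu)^2+(\lambda-\mu)^2}\,E_u(\dd\mu).
\]
The map $u\mapsto P_u(\lambda)^{1/2}$ is a seminorm. As $\theta$ is Lipschitz, $|\theta(\mu)|+|\lambda-\mu|\asymp|I|+|\mu-a_I|$ for $\lambda\in I^*$ and $\mu\in\R$. Therefore
\begin{equation}\label{eq:P}
P_u(\lambda)\asymp\int_\R\frac{|\theta(\mu)|\,E_u(\dd\mu)}{|I|^2+(\mu-a_I)^2}\quad(\lambda\in I^*),\qquad
E_u(I^*)\lesssim|I|P_u(a_I)\lesssim\|u\|^2.
\end{equation}

\begin{lemma}\label{lm:P}
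For $1/2<r<\infty$ we have $\|P_u\|_{L^r(\Omega)}\lesssim\|\oE_u\|_{L^r(\Omega)}$. In particular, $\|P_u\|_{L^1}\lesssim\|u\|^2$, and $\|P_u\|_{L^p}\lesssim[u]_p^2$ for $1\le p<\infty$.
\end{lemma}

\begin{proof}
For $\mu\in I$ the kernel defining $P_u$ is comparable to $|I|/(|I|^2+(\lambda-a_I)^2)$. If $r\le1$, subadditivity of the $r$-th power gives
\[
\int_\Omega P_u^r\lesssim\sum_IE_u(I)^r\int_\R\Big(\frac{|I|}{|I|^2+s^2}\Big)^r\dd s\lesssim\sum_IE_u(I)^r|I|^{1-r}=\int_\Omega\oE_u^{\,r}.
\]
Let $r>1$. By the same comparison we may replace $E_u(\dd\mu)$ by $\oE_u(\mu)\dd\mu$ in $P_u$. Poisson averages are dominated by the Hardy--Littlewood maximal function $\mathcal M$, so $\int P_u\phi\lesssim\int\oE_u\,\mathcal M\phi$ for $\phi\ge0$. We conclude by the boundedness of $\mathcal M$ on $L^{r'}$. The last assertions follow from H\"older's inequality on each shell.
\end{proof}

\section{Commutator bounds}\label{s:comm}

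Let $A$ be self-adjoint and write $\|f\|_j=\|\jap{A}^jf\|$. We use the classes $C^j(A)$ of \cite{ABG}. For bounded $S\in C^1(A)$ we set $S'=[S,\ii A]$ and $\ad(S)=[A,S]$. If $S\in C^j(A)$, then $S$ preserves $D(A^j)$, and on this space
\begin{equation}\label{eq:leib}
A^jS=\sum_{l=0}^j\binom jl\ad^l(S)A^{j-l}.
\end{equation}

Let $\cg=D(|H|^{1/2})$. One writes $H\in C^j(A;\cg,\cg^*)$ if the group $\e^{\ii\tau A}$ preserves $\cg$ and $\tau\mapsto H_\tau=\e^{-\ii\tau A}H\e^{\ii\tau A}\in B(\cg,\cg^*)$ is strongly $C^j$. The derivatives at $\tau=0$ are denoted by $H',\dots,H^{(j)}$. Then $(H_\tau-z)^{-1}\in B(\cg^*,\cg)$ is also strongly $C^j$ and is differentiated by the usual rule. In particular $H\in C^j(A)$, and $H'$ is the form $[H,\ii A]$ on $D(A)\cap D(H)$; see \cite[Sections 5.1 and 6.2]{ABG}.

We fix an integer $N\ge1$ and make two assumptions.
\begin{itemize}
\item[(R)] $H\in C^{N+1}(A;\cg,\cg^*)$ and
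\[
|\bk{f}{H^{(j)}f}|\le C\bk{f}{|\theta|(H)f},\qquad f\in\cg,\quad 1\le j\le N+1.
\]
\item[(M)] There are $c_0\in(0,1]$ and $C_0\ge0$ such that, for every compact interval $J$ on which $\pm\theta>0$, every $f\in E(J)\ch$ and every $T\ge0$,
\[
\pm\int_0^T\bk{\e^{-\ii sH}f}{H'\e^{-\ii sH}f}\,\dd s\ge c_0T\bk{f}{|\theta|(H)f}-C_0\|f\|^2.
\]
\end{itemize}

\begin{remark}\label{re:smooth}
Recall that $L$ is $H$-smooth if $\int_\R\|L\e^{-\ii sH}f\|^2\dd s\le C\|f\|^2$. Condition (M) holds if, for some $H$-smooth $L$, one has $\pm H'\ge c_0|\theta|(H)-L^*L$ on the spaces $E(J)\ch$ above.
\end{remark}

The next proposition shows that the operators of \cite[Theorems 4.8 and 6.3]{GLS} are covered. We denote by $S^a$ the smooth functions with $|\varphi^{(j)}(\lambda)|\le C_j\jap\lambda^{a-j}$.

\begin{proposition}\label{pr:id}
Let $H\in C^1(A)$ and $H'=\theta(H)$, where $\theta$ is $C^1$ with bounded derivative. Then {\rm(M)} holds, and {\rm(R)} holds with $N=1$. If $\theta\in S^1$, then {\rm(R)} holds for all $N$.
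\end{proposition}

\begin{proof}
Condition (M) is immediate. By \cite[Propositions 3.6 and 3.8]{GLS}, for $\varphi\in C_c^1(\R)$ we have $\varphi(H)\in C^1(A)$ and $\varphi(H)'=(\theta\varphi')(H)$. Let $\Phi_\tau$ be the flow of the vector field $\theta$. Since $\partial_\tau(\varphi\circ\Phi_\tau)=\theta\cdot(\varphi\circ\Phi_\tau)'$, the operator $\e^{\ii\tau A}(\varphi\circ\Phi_\tau)(H)\e^{-\ii\tau A}$ is independent of $\tau$. Thus $H_\tau=\Phi_\tau(H)$, and $\cg$ is preserved because $\jap{\Phi_\tau(\lambda)}\le\e^{C|\tau|}\jap\lambda$. Moreover $\partial_\tau^j\Phi_\tau=\theta_j\circ\Phi_\tau$ with $\theta_j=(\theta\partial_\lambda)^{j-1}\theta$. We have $|\theta_2|\le\ell|\theta|$, and if $\theta\in S^1$ then $\theta_j\in\theta S^0$ for all $j$, by induction. Dominated convergence now gives (R).
\end{proof}

From now on (R) and (M) are assumed unless stated otherwise. The rest of this section uses only (R). Given a shell $I$, we write $h=x_I(H)$ and $h^{(j)}=H^{(j)}/|I|$, and we denote by $\nu_f$ the spectral measure of $f$ with respect to $h$.

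\begin{lemma}\label{lm:comm}
Let $\varphi$ range over a bounded subset of $C_c^\infty(\R)$. Then $\varphi(h)\in C^{N+1}(A)$ and
\begin{equation}\label{eq:comm}
\|\ad^j(\varphi(h))f\|^2\lesssim|I|P_f(a_I)\lesssim\|f\|^2,\qquad 1\le j\le N+1.
\end{equation}
If $\varphi$ is supported in $K$, this also holds for $j=0$. If $\varphi$ is real and equals $\alpha x+\beta$ near a compact set carrying $\nu_f$, then
\begin{equation}\label{eq:aff}
\bk{f}{\varphi(h)'f}=\alpha\bk{f}{h'f}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=(|\theta|(H)/|I|)^{1/2}$, so that $G^2\lesssim\jap h$. By (R), $h^{(j)}=GB_jG$ with $\|B_j\|\lesssim1$. With $R=(h-z)^{-1}$, the operator $\ad^j(R)$ is a linear combination of products
\[
RG\,B_{j_1}\,GRG\cdots GRG\,B_{j_n}\,GR,\qquad j_1+\dots+j_n=j.
\]
For $z$ in a bounded set we have $\|RG\|+\|GRG\|\lesssim|\im z|^{-1}$ and $\|GRf\|\lesssim|\im z|^{-1}\|G\jap h^{-1}f\|$. The Helffer--Sj\"ostrand formula, with an extension of $\varphi$ whose $\bar\partial$-derivative is $O(|\im z|^{N+2})$, gives $\|\ad^j(\varphi(h))f\|\lesssim\|G\jap h^{-1}f\|$. By \eqref{eq:P}, $\|G\jap h^{-1}f\|^2\asymp|I|P_f(a_I)$. The case $j=0$ is contained in \eqref{eq:P}.

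For \eqref{eq:aff}, take $\varphi_1\in C_c^\infty$ equal to one on the compact set and supported where $\varphi$ is affine. If $f=\varphi_1(h)f_0$ with $f_0\in D(A)$, then $f\in D(A)\cap D(H)$ and both sides equal $-2\alpha\im\bk{hf}{Af}$. Both sides are continuous in $f_0\in\ch$.
\end{proof}

The lower bounds require a dual form of \eqref{eq:comm}.

\begin{lemma}\label{lm:dual}
Let $0\le j\le N+1$ and $F=\sum_I\ad^j(\chi_I(H))e_I$, where finitely many of the vectors $e_I$ are nonzero. Set $\Lambda=\sum_I\|e_I\|^2|I|^{-1}1_I$. Then $F\in E(\Omega)\ch$, and $\|P_F\|_{L^p}\lesssim\|\Lambda\|_{L^p}$ for $1\le p<\infty$.
\end{lemma}

\begin{proof}
Let $r=p/(2p-1)\in(1/2,1]$, so that $\frac1{2p}+\frac1{2r}=1$. The operator $\ad^j(\chi_I(H))$ is symmetric up to a sign. Hence \eqref{eq:comm}, H\"older's inequality and Lemma \ref{lm:P} give, for all $g\in\ch$,
\[
|\bk gF|\lesssim\int_\Omega(\Lambda P_g)^{1/2}\lesssim\|\Lambda\|_{L^p}^{1/2}\|\oE_g\|_{L^r}^{1/2}.
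\]
The right side vanishes if $E(\Omega)g=0$, so $F\in E(\Omega)\ch$. Next let $U$ be a finite union of shells and $g=(1_U\oE_F^{\,p-1})(H)F$. Then $\bk gF=\int_U\oE_F^{\,p}=\int\oE_g^{\,r}$, whence $\|\oE_F\|_{L^p(U)}\lesssim\|\Lambda\|_{L^p}$. Let $U$ increase to $\Omega$ and apply Lemma \ref{lm:P} again.
\end{proof}

\section{Commutators and decay on a shell}\label{s:local}

We fix a shell $I$. Replacing $(A,\theta)$ by $(-A,-\theta)$ if necessary, we assume that $\theta>0$ on $I$. Fix real $\phi,\tilde\chi\in C_c^\infty(\R)$ such that $\phi(x)=x$ on $[-1,2]$, $0\le\tilde\chi\le1$, $\tilde\chi=1$ on $K$, and $\tilde\chi$ is supported in $K_1$. Put $S=\phi(h)$ and $X=\tilde\chi(h)$. By Lemma \ref{lm:comm} we have $\|[A,X]\|\le b$ with $b$ independent of $I$. The same lemma and Duhamel's formula give
\begin{equation}\label{eq:growth}
\|\ad^j(\e^{-\ii tS})\|\lesssim\jap t^j,\qquad j\le N+1.
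\end{equation}
After rescaling time, (M) provides $T_0=C(1+C_0)/c_0\ge1$ such that
\begin{equation}\label{eq:escape}
\int_0^T\bk{\e^{-\ii sh}f}{h'\e^{-\ii sh}f}\,\dd s\ge(b+1)\|f\|^2
\quad\text{if $T\ge T_0$ and $\nu_f$ is carried by $K_1$.}
\end{equation}
This is the only use of (M). In the next two statements, all dependence on $c_0$ and $C_0$ is through the displayed powers of $T_0$.

For $T\in[T_0,2T_0]$ we introduce the contraction $W=\e^{-\ii TS}X$ and the Taylor polynomial of $\e^{-\eps A}W\e^{\eps A}$:
\[
W_\eps=\sum_{j=0}^N\frac{(-\eps)^j}{j!}\ad^j(W).
\]

\begin{lemma}\label{lm:W}
There is $\eps_0=cT_0^{-2}$ such that, for $0\le\eps\le\eps_0$,
\[
\|W_\eps\|^2\le1-\eps,\qquad \|(\partial_\eps+\ad)W_\eps\|\lesssim T_0^{N+1}\eps^N.
\]
\end{lemma}

\begin{proof}
The second estimate follows from $(\partial_\eps+\ad)W_\eps=\frac{(-\eps)^N}{N!}\ad^{N+1}(W)$ and \eqref{eq:growth}. For the first, write
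\[
W^*[A,W]=X\Big(\int_0^T\e^{\ii sS}S'\e^{-\ii sS}\dd s\Big)X+X[A,X].
\]
By \eqref{eq:aff} and \eqref{eq:escape}, the real part of this operator is at least $(b+1)X^2-b$. If $\eps T\le1$ and $2\eps(b+1)\le1$, then
\[
W_\eps^*W_\eps\le\big(1-2\eps(b+1)\big)X^2+2\eps b+C\eps^2T^2\le1-2\eps+C\eps^2T^2.\qedhere
\]
\end{proof}

We set $A_\pm=\max(\pm A,0)$.

\begin{proposition}\label{pr:decay}
Let $f\in D(A_+^N)$ and $g\in D(A_-^N)$, and assume that one of them lies in $E(I^*)\ch$. Then for $t\ge0$
\[
|\bk{f}{\e^{-\ii th}g}|\lesssim T_0^{3N}\jap t^{-N}\,\Gamma,\qquad
\Gamma=\|\jap{A_+}^Nf\|\,\|g\|+\|f\|\,\|\jap{A_-}^Ng\|.
\]
\end{proposition}

\begin{proof}
The case $t<T_0$ is trivial. Otherwise write $t=nT$ with $n\ge1$ an integer and $T\in[T_0,2T_0]$. Then $\bk f{\e^{-\ii th}g}=\bk f{W^ng}$. We estimate the last expression with no condition on spectral supports, so by density we may assume $f,g\in D(A^N)$.

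Let $\omega$ be smooth, with $\omega(x)=\e^x$ for $x\le1$ and $\omega(x)=0$ for $x\ge2$. Put $f_\eps=\omega(\eps A)f$ and $g_\eps=\omega(-\eps A)g$. Since $\omega'-\omega$ is supported in $[1,2]$,
\[
\|(\partial_\eps-A)f_\eps\|\lesssim\eps^{N-1}\|A_+^Nf\|,\qquad
\|(\partial_\eps+A)g_\eps\|\lesssim\eps^{N-1}\|A_-^Ng\|.
\]
The derivative of $F(\eps)=\bk{f_\eps}{W_\eps^ng_\eps}$ is
\[
\bk{(\partial_\eps-A)f_\eps}{W_\eps^ng_\eps}
+\bk{f_\eps}{\big((\partial_\eps+\ad)W_\eps^n\big)g_\eps}
+\bk{f_\eps}{W_\eps^n(\partial_\eps+A)g_\eps}.
\]
As $\partial_\eps+\ad$ is a derivation, Lemma \ref{lm:W} yields
\[
|F'(\eps)|\lesssim\e^{-n\eps/2}\big(\eps^{N-1}+nT_0^{N+1}\eps^N\big)\Gamma,\qquad
|F(\eps_0)|\lesssim\e^{-n\eps_0/2}\,\Gamma.
\]
Integration over $[0,\eps_0]$ gives $|F(0)|\lesssim(T_0^{N+1}+\eps_0^{-N})n^{-N}\Gamma\lesssim T_0^{3N}t^{-N}\Gamma$.
\end{proof}

\begin{proposition}\label{pr:lap}
If $f\in D(A)$, then $\nu_f$ is absolutely continuous on $K$, and for every $\rho\ge1$
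\begin{equation}\label{eq:lap}
\nu_f'\lesssim\rho\|f\|^2+\rho^{-1}\|Af\|^2\quad\text{a.e. on }K.
\end{equation}
In particular $\nu_f'\lesssim\|f\|\,\|f\|_1$ on $K$. Moreover $E_f$ is absolutely continuous on $\Omega$, and
\begin{equation}\label{eq:glap}
E_f'\lesssim P_f+P_{Af}\quad\text{a.e. on }\Omega.
\end{equation}
\end{proposition}

\begin{proof}
Let $f\ne0$, $T=T_0$ and $|z|<1$. Put $R_\eps=(1-zW_\eps)^{-1}$ and $F(\eps)=\bk f{R_\eps f}$. From $\|R_\eps f-f\|^2=\|zW_\eps R_\eps f\|^2\le(1-\eps)\|R_\eps f\|^2$ we get
\[
\|f\|^2+\eps\|R_\eps f\|^2\le2\re F(\eps),
\]
and likewise with $R_\eps^*$ in place of $R_\eps$. Since $\partial_\eps R_\eps=-[A,R_\eps]+zR_\eps((\partial_\eps+\ad)W_\eps)R_\eps$, it follows that
\[
|F'|\lesssim\|Af\|\,\eps^{-1/2}|F|^{1/2}+|F|.
\]
Also $|F(\eps)|\le2\|f\|^2/\eps$. Gronwall's lemma for $|F|^{1/2}$ on $[0,\eps_0/\rho]$ bounds $|F(0)|$ by a constant times the right side of \eqref{eq:lap}, uniformly in $z$. As $W$ is a function of $h$ of modulus at most one,
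\[
2\re F(0)-\|f\|^2\ge\int_K\frac{1-|z|^2}{|1-z\e^{-\ii Tx}|^2}\,\nu_f(\dd x).
\]
So the image of $\nu_f|_K$ under $x\mapsto\e^{-\ii Tx}$ has a bounded Poisson integral, hence a density with the same bound. This proves \eqref{eq:lap}. The choice $\rho=\|f\|_1/\|f\|$ gives the next assertion. Finally, on $I$ we have $E_f'=E'_{\chi(h)f}\lesssim|I|^{-1}\|\chi(h)f\|_1^2$, and \eqref{eq:glap} follows from \eqref{eq:leib} and \eqref{eq:comm}.
\end{proof}

\section{Localized states}\label{s:states}

\begin{lemma}\label{lm:spec}
The set $\Sigma$ is a union of connected components of $\Omega$.
\end{lemma}

\begin{proof}
Otherwise some shell $I$ contains an endpoint of a gap of $\sigma(H)$. Let $x_0\in\sigma(h)$ be the corresponding point. There is a real $\varphi\in C_c^\infty$, equal to $\pm(x-x_0)$ near $x_0$, such that $\varphi(h)\ge0$. Let $\delta$ be small and let $f$ be a unit vector with $\nu_f$ carried by $[x_0-\delta,x_0+\delta]$. The function $F(\tau)=\bk{\e^{\ii\tau A}f}{\varphi(h)\e^{\ii\tau A}f}$ satisfies $F\ge0$, $F(0)\le\delta$ and $|F''|\le C$. Hence $|\bk f{h'f}|=|F'(0)|\le(2C\delta)^{1/2}$, by \eqref{eq:aff}. The same holds for $\e^{-\ii sh}f$, which contradicts \eqref{eq:escape} as $\delta\to0$.
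\end{proof}

The idea of the next proof is that a state travels from $A=-\infty$ to $A=+\infty$, and so must cross the region where $A$ is bounded.

\begin{lemma}\label{lm:g}
For every shell $I\subset\Sigma$ there is a vector $g_I$ such that
\begin{equation}\label{eq:g}
g_I\in E(I)\ch,\qquad \|g_I\|=1,\qquad \|g_I\|_{N+1}\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
We keep the conventions of Section \ref{s:local}. Since $1/2\in\sigma(h)$, Lemma \ref{lm:comm} provides a unit vector $f\in D(A^N)$ with $\nu_f$ carried by $[1/3,2/3]$. Let $f_t=\e^{-\ii th}f=\e^{-\ii tS}f$, $\Pi=1_{[0,\infty)}(A)$ and $\Pi^\perp=1-\Pi$. We have $A_+\Pi^\perp=0$ and $A_-\Pi=0$. So Proposition \ref{pr:decay} shows that $\Pi^\perp f_t\to0$ as $t\to+\infty$ and $\Pi f_t\to0$ as $t\to-\infty$. Therefore
\[
1=\int_\R\frac{\dd}{\dd t}\|\Pi f_t\|^2\,\dd t\le2\int_\R|\bk{f_t}{\Pi S\Pi^\perp f_t}|\,\dd t.
\]
Differentiating $\e^{-r(A+1)}\Pi S\Pi^\perp\e^{r(A-1)}$ twice in $r$, we obtain
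\[
\Pi S\Pi^\perp=\int_0^\infty r\,\e^{-r(|A|+1)}\,\Pi\,\big((\ad+2)^2S\big)\,\Pi^\perp\e^{-r(|A|+1)}\,\dd r .
\]
Thus $|\bk{f_t}{\Pi S\Pi^\perp f_t}|\lesssim\|\jap A^{-1}f_t\|^2$. Fix a real $\varphi\in C_c^\infty((0,1))$ equal to one on $[1/3,2/3]$, and set $L=\jap A^{-1}\varphi(h)$. We have shown that $1\lesssim\int\|Lf_t\|^2\dd t$.

On the other hand, Kato's characterization of smooth operators \cite{Ka} gives
\[
\int_\R\|L\e^{-\ii th}f\|^2\dd t\le2\pi\|f\|^2\sup_{\|e\|=1}\|\nu'_{L^*e}\|_{L^\infty}.
\]
For unit $e$ we have $\|L^*e\|_1\lesssim1$, so $\nu'_{L^*e}\lesssim\|L\|$ by Proposition \ref{pr:lap}. Hence $\|L\|\ge c$, with $c>0$ independent of $I$. For $a=2/c$ it follows that
\[
\|\varphi(h)1_{[-a,a]}(A)\|\ge\|L^*1_{[-a,a]}(A)\|\ge c/2,
\]
provided we choose $0\le\varphi\le1$. Take a unit vector $e$ in the range of $1_{[-a,a]}(A)$ with $\|\varphi(h)e\|\ge c/4$, and let $g_I=\varphi(h)e/\|\varphi(h)e\|$. The last bound in \eqref{eq:g} follows from \eqref{eq:leib} and \eqref{eq:comm}.
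\end{proof}

The next two statements hold for any vectors $g_I$ satisfying \eqref{eq:g}.

\begin{lemma}\label{lm:dens}
For $0\le j\le N$ and $t\in\R$, the vector $f=A^j\e^{-\ii th}g_I$ satisfies $\nu_f'\lesssim\jap t^{2j}$ on $K$.
\end{lemma}

\begin{proof}
Write $g=g_I$, $g_t=\e^{-\ii tS}g$, $\rho=\jap t$, $B=A/\rho$ and $|f|_l=\|\jap B^lf\|$. For $x\in K$ let $Z=1+\ii\rho(S-x)$ and $Y=Z^{-1}$, so $\|Y\|\le1$. The commutators of $Z$ with $B$ of orders $1,\dots,N+1$ are uniformly bounded. So are those of $\e^{-\ii tS}$, by \eqref{eq:growth}. Hence $Y$ and $\e^{-\ii tS}$ are uniformly bounded for the norms $|\cdot|_l$, $l\le N+1$. For $n\ge1$ and $l+n\le N+1$ we also have
\begin{equation}\label{eq:Y}
YB^n-B^nY=Y[B^n,Z]Y,\qquad |[B^n,Z]f|_l\lesssim|f|_{l+n-1}.
\end{equation}
Since $\nu_g'\lesssim1$ by \eqref{eq:lap}, we have $\|Yg\|\lesssim\rho^{-1/2}$. Also $\|B^ng\|\lesssim\rho^{-1}$ for $1\le n\le N+1$. Induction on $n$, using \eqref{eq:Y} with $l=0$, gives $|Yg|_{N+1}\lesssim\rho^{-1/2}$. The same bound then holds for $Yg_t=\e^{-\ii tS}Yg$, and \eqref{eq:Y} with $l=1$ gives
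\[
|YB^jg_t|_1\lesssim|Yg_t|_{j+1}\lesssim\rho^{-1/2}.
\]
By \eqref{eq:lap}, the spectral density of $YB^jg_t$ is uniformly bounded on $K$. On $K\cap[x-1/\rho,x+1/\rho]$ it is at least half the density of $B^jg_t$. As $x\in K$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{pr:synth}
Let $w=\sum_{I\subset\Sigma}c_I\e^{-\ii tH}g_I$ be a finite sum with $c_I\ge0$, and put $d_I=c_I\jap{t|I|}^N$. Then for $1\le p<\infty$ and $0\le j\le N$,
\[
[A^jw]_p^2\lesssim\Big\|\sum_Id_I^2|I|^{-1}1_I\Big\|_{L^p}.
\]
\end{proposition}

\begin{proof}
The vectors $f_I=c_I\e^{-\ii tH}g_I$ belong to $D(A^{N+1})$. They satisfy $f_I=\chi_I(H)f_I$, and $\|f_I\|_N\lesssim d_I$ by \eqref{eq:growth}. By \eqref{eq:leib},
\[
A^jw=\sum_I\chi_I(H)A^jf_I+F,\qquad F=\sum_{l=1}^j\binom jl\sum_I\ad^l(\chi_I(H))A^{j-l}f_I.
\]
The intervals $I^*$ have bounded overlap. So by Lemma \ref{lm:dens} the first sum has spectral density at most $C\sum_Id_I^2|I|^{-1}1_{I^*}$, which obeys the required bound.

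In $F$ at most $N-1$ powers of $A$ fall on $f_I$. Hence both $F$ and $AF$ are linear combinations, with fixed coefficients, of vectors as in Lemma \ref{lm:dual} with $\|e_I\|\lesssim d_I$. That lemma shows that $F\in E(\Omega)\ch$ and bounds $P_F+P_{AF}$ in $L^p$. We conclude by \eqref{eq:glap}.
\end{proof}

\section{Decay of all orders}\label{s:main}

A \emph{weight} is a function $m$ which vanishes outside $\Omega$, is smooth and positive on $\Omega$, and satisfies $|\theta^jm^{(j)}|\le C_jm$ there for all $j$. Then $m\asymp m(a_I)$ on $I^*$. The function $1_\Omega$ is a weight. If $\theta(0)=0$, so is $|\lambda|^a1_\Omega$ for every real $a$.

\begin{theorem}\label{th:main}
Assume {\rm(R)} and {\rm(M)}. Let $m$ be a weight, $1\le p<\infty$ and $1/p+1/p'=1$. There is $C$ such that for all $t\in\R$
\[
C^{-1}\big\|m^2\jap{t\theta}^{-N}\big\|_{L^{p'}(\Sigma)}\le\sup_v|\psi_{m(H)v}(t)|\le C\big\|m^2\jap{t\theta}^{-N}\big\|_{L^{p'}(\Sigma)},
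\]
where the supremum is over all $v\in D(A^N)\cap D(m(H))$ with $[A^jv]_p\le1$ for $0\le j\le N$.
\end{theorem}

\begin{proof}
The functions $\eta_I=\chi_I^2/\sum_{I'}\chi_{I'}^2$ form a partition of unity on $\Omega$. For $u=m(H)v$ we thus have $\psi_u=\sum_I\psi_I$, where
\[
\psi_I(t)=\bk u{\eta_I(H)\e^{\ii tH}u}=m(a_I)^2\bk{\chi(h)v}{\e^{\ii tH}\varphi_I(h)v}.
\]
Here $h=x_I(H)$, and the $\varphi_I$ are supported in $K$ and form a bounded subset of $C_c^\infty$. By Lemma \ref{lm:spec}, $\psi_I=0$ unless $I\subset\Sigma$. Put $Q_v=\sum_{j=0}^NP_{A^jv}$. For $\varphi=\chi$ and $\varphi=\varphi_I$, relations \eqref{eq:leib} and \eqref{eq:comm} give
\[
\|\varphi(h)v\|^2\lesssim|I|P_v(a_I),\qquad\|\varphi(h)v\|_N^2\lesssim|I|Q_v(a_I).
\]
We estimate $\psi_I$ either by the Cauchy--Schwarz inequality or by Proposition \ref{pr:decay} at time $|t||I|$. Since $m$, $|\theta|$, $P_v$ and $Q_v$ are each comparable to a constant on $I$, we get
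\begin{equation}\label{eq:master}
|\psi_I(t)|\lesssim\int_Im^2\min\big\{P_v,\ \jap{t\theta}^{-N}(P_vQ_v)^{1/2}\big\}\,\dd\lambda
\end{equation}
for all $v\in D(A^N)\cap D(m(H))$. As $P_v\le Q_v$, the upper bound follows from H\"older's inequality and Lemma \ref{lm:P}.

For the lower bound, let $\Lambda=\sum_{I\subset\Sigma}c_I^2|I|^{-1}1_I$ be a finite sum with $c_I\ge0$ and $\|\Lambda\|_{L^p}=1$. Set
\begin{equation}\label{eq:test}
v_0=\sum_Ic_Ig_I,\qquad v_1=\sum_Ic_I\jap{t|I|}^{-N}\e^{-\ii tH}g_I.
\end{equation}
By Proposition \ref{pr:synth}, $[A^jv_0]_p+[A^jv_1]_p\lesssim1$ for $j\le N$. Since the shells are disjoint,
\[
\bk{m(H)v_0}{\e^{\ii tH}m(H)v_1}=\sum_Ic_I^2\jap{t|I|}^{-N}\|m(H)g_I\|^2\asymp\int_\Sigma\Lambda\,m^2\jap{t\theta}^{-N}.
\]
By polarization, the left side is at most $|\psi_{m(H)v}(t)|$ for one of the four vectors $v=v_0+\ii^nv_1$. The function $m^2\jap{t\theta}^{-N}$ is comparable to a constant on each shell. So the supremum of the right side over $\Lambda$ is comparable to its $L^{p'}(\Sigma)$ norm.
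\end{proof}

We now specialize to a simple threshold. We call a rate $r(t)$ \emph{optimal} for a class of vectors if there is no positive function $\eps(t)\to0$ such that $\psi_u(t)=O(\eps(t)r(t))$ for each $u$ in the class.

\begin{theorem}\label{th:simple}
Assume {\rm(R)} and {\rm(M)}, with $\theta(0)=0$ and $|\theta(\lambda)|\ge c\min(|\lambda|,1)$. Let $k\ge1$ be real and let $u=|H|^{(k-1)/4}v$ with $u,v\in D(A^N)$.
\begin{enumerate}
\item If $A^jv\in\ce$ for $0\le j\le N$, then for $t\ge2$
\[
|\psi_u(t)|\le C_u\begin{cases}t^{-k/2}&\text{if }k<2N,\\ t^{-N}(\log t)^{1/2}&\text{if }k=2N,\\ t^{-N}&\text{if }k>2N.\end{cases}
\]
\item If $v\in\ce$ and $k\le2N$, then $|\psi_u(t)|\le C_u\jap t^{-2Nk/(4N+1)}$.
\item If $k<2N$ and $E_{A^jv}([-\rho,\rho])\le C\rho^{1/2}$ for all $\rho>0$ and $0\le j\le N$, then $|\psi_u(t)|\le C_u\jap t^{-k/2}$.
\end{enumerate}
The rates in {\rm(1)} and {\rm(2)} are optimal for every such pair $H,A$ with $H\ne0$.
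\end{theorem}

\begin{proof}
In all cases $E(\{0\})v=0$, so $u=m(H)v$ with the weight $m=|\lambda|^{(k-1)/4}1_\Omega$. The shells not contained in $[-1,1]$ have $|I|\gtrsim1$. To these we apply \eqref{eq:master} with the weight $1_\Omega$ and the vector $u$. Their total contribution is at most $Ct^{-N}\|Q_u\|_{L^1}\lesssim t^{-N}\|u\|_N^2$. The other shells contribute at most a constant times
\begin{equation}\label{eq:low}
\int_{-1}^1|\lambda|^{(k-1)/2}\min\big\{P_v,\ \jap{t\lambda}^{-N}(P_vQ_v)^{1/2}\big\}\,\dd\lambda.
\end{equation}

In case (1) we have $Q_v\in L^2$, and $\big(\int_0^1\lambda^{k-1}\jap{t\lambda}^{-2N}\dd\lambda\big)^{1/2}$ is comparable to the stated rate.

In case (2) we have $P_v\in L^2$ and $Q_v\in L^1$, so $(P_vQ_v)^{1/2}\in L^{4/3}$. We use the first term of the minimum for $|\lambda|\le\rho$ and the second for $|\lambda|>\rho$. H\"older's inequality bounds \eqref{eq:low} by
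\[
C_v\big(\rho^{k/2}+t^{-N}\rho^{k/2-N-1/4}\big),
\]
and we take $\rho=t^{-4N/(4N+1)}$.

In case (3), a dyadic decomposition in $\mu$ gives, for $f=A^jv$ and $|\lambda|\le1$,
\[
P_f(\lambda)\lesssim\int\frac{|\mu|}{\mu^2+\lambda^2}E_f(\dd\mu)\le C_v|\lambda|^{-1/2}.
\]
So \eqref{eq:low} is at most $C_v\int_0^\infty\lambda^{k/2-1}\jap{t\lambda}^{-N}\dd\lambda=O(t^{-k/2})$.

It remains to prove optimality. The admissible $v$ form a Banach space, with norm $\|v\|_N+\|u\|_N+\sum_{j\le N}[A^jv]_2$ in case (1) and $\|v\|_N+\|u\|_N+[v]_2$ in case (2). Suppose that the rate $r(t)$ can be improved by a factor $\eps(t)\to0$. By polarization and the uniform boundedness principle,
\[
|\bk{u_0}{\e^{\ii tH}u_1}|\le C\eps(t)r(t),\qquad u_i=m(H)v_i,
\]
for all integers $t\ge2$ and all $v_0,v_1$ in the unit ball. It is therefore enough to find, for each large $t$, vectors $v_0,v_1$ of bounded norm for which the left side is $\gtrsim r(t)$.

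By Lemma \ref{lm:spec}, $\Sigma$ contains one of the two open half-lines. We use only shells $I\subset\Sigma\cap[-1,1]$. For these, by Lemma \ref{lm:comm}, $m(H)g_I$ is a bounded multiple of a vector satisfying \eqref{eq:g}. So Proposition \ref{pr:synth} applies to $u_i$ as well as to $v_i$.

In case (1) take the vectors \eqref{eq:test} with $p=2$. Since $\|\Lambda\|_{L^1}\lesssim\|\Lambda\|_{L^2}=1$, Proposition \ref{pr:synth} with $p=1$ and $p=2$ shows that their norms are bounded. As in Theorem \ref{th:main}, a suitable $\Lambda$ makes the left side $\gtrsim r(t)$.

In case (2) let $\rho=t^{-4N/(4N+1)}$ and let $I\subset\Sigma$ contain $\rho$ or $-\rho$. Take $v_0=\rho^{1/4}g_I$ and $v_1=\e^{-\ii tH}v_0$. Then $[v_1]_2=[v_0]_2\lesssim1$ and $\|v_i\|_N+\|u_i\|_N\lesssim\rho^{1/4}(t\rho)^N=1$, while $\bk{u_0}{\e^{\ii tH}u_1}=\|u_0\|^2\asymp\rho^{k/2}=r(t)$.
\end{proof}

\begin{remark}\label{re:high}
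By Proposition \ref{pr:id}, part (1) with $N=(k+1)/2$ gives \eqref{eq:gls} under weaker hypotheses on $v$. The condition $u\in D(A^N)$ serves only at high energy, where the proof of \cite[Theorem 6.3]{GLS} likewise uses $u\in D(A^k)$. It can be omitted if $|\theta(\lambda)|\ge c|\lambda|$ and $k\le2N$, since \eqref{eq:master} may then be applied to $v$ on all shells. The case $\theta(0)\ne0$ is also allowed in \cite{GLS}. Then $|\theta|\ge c$, and \eqref{eq:master} gives $\psi_u(t)=O(t^{-N})$ for all $u\in D(A^N)$.
\end{remark}

\begin{remark}
Every $f\in\ce$ satisfies $E_f([-\rho,\rho])\le C\rho^{1/2}$, so the hypothesis of (3) is weaker than that of (1). This bound is necessary for $\psi_f(t)=O(t^{-1/2})$, because $E_f([-\rho,\rho])\le\rho\int\e^{-\rho|t|}\psi_f(t)\,\dd t$.
\end{remark}

In (R) the commutators are required to vanish at the threshold. For a positive Hamiltonian this is almost automatic. In the next theorem (R) is not assumed.

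\begin{theorem}\label{th:eps}
Let $H\ge0$ be of class $C^\infty(A;\cg,\cg^*)$ with $H'\ge cH$ for some $c>0$. Let $1\le k<2N$ and $u=H^{(k-1)/4}v$, where $v\in D(A^N)$ and $A^jv\in\ce$ for $0\le j\le N$. Then $\psi_u(t)=O(t^{-k/2+\eps})$ for every $\eps>0$.
\end{theorem}

\begin{proof}
Fix an integer $M>N+1$, let $t\ge1$, and put $\delta=t^{-1/M}$. For $f\in\cg$, the function $F(\tau)=\bk f{H_{-\tau}f}$ is nonnegative and nonincreasing. Hence for $\tau\ge0$ we have $F(\tau)\le F(0)$, and
\[
|F^{(M)}(\tau)|\lesssim F(\tau)+\|f\|^2\le F(0)+\|f\|^2.
\]
So the Taylor polynomial of $F$ of degree $M-1$ is bounded on $[0,\delta]$ by $C(F(0)+\delta^M\|f\|^2)$. All norms on polynomials of this degree are equivalent, and after rescaling we obtain
\[
\delta^j|\bk f{H^{(j)}f}|\lesssim\bk f{(H+1/t)f},\qquad 1\le j\le N+1.
\]
Thus the pair $H,\delta A$ satisfies (R) with $\theta(\lambda)=|\lambda|+1/t$ and $\ell=1$, uniformly in $t$.

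We use the shells of this $\theta$, and we may assume $c\le1$. If $x_I^{-1}(K_1)\subset[1/t,\infty)$, then (M) holds on this interval with $c_0=c\delta/2$ and $C_0=0$. Also $m=\lambda^{(k-1)/4}$ satisfies the weight estimates there, uniformly in $t$. So \eqref{eq:master} holds for these shells with an additional factor $T_0^{3N}\lesssim\delta^{-3N}$. By Lemma \ref{lm:P} they contribute at most
\[
C_v\,\delta^{-3N}\big\|\lambda^{(k-1)/2}\jap{t\lambda}^{-N}\big\|_{L^2(0,\infty)}=O(t^{3N/M-k/2}).
\]
For every other shell, $I^*\cap[0,\infty)\subset[0,C/t]$. These contribute at most $\int_0^{C/t}\lambda^{(k-1)/2}E_v'\,\dd\lambda\lesssim t^{-k/2}[v]_2^2$. Since $M$ is arbitrary, the theorem follows.
\end{proof}

Example \ref{ex:eps} shows that one cannot take $\eps=0$.

\section{Applications}\label{s:apps}

In the first three examples $A$ is the generator of dilations in $L^2(\R^n)$, $\theta(\lambda)=\lambda$, and $\mathcal D=x\cdot\nabla$.

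\subsection{Example 1: \textnormal{The Laplacian}}
Let $H=-\Delta$, let $u$ be a Schwartz function, and take $k=n$. Then $\hat v=|\xi|^{-(n-1)/2}\hat u$, and $E_{A^jv}([0,\rho])\le C_j\rho^{1/2}$ for all $j$. Theorem \ref{th:simple}(3) gives the classical rate $t^{-n/2}$. Note that $v\notin\ce$ if $\hat u(0)\ne0$, so \eqref{eq:gls} does not apply with this $k$.

\subsection{Example 2: \textnormal{Nondecaying metrics and repulsive potentials}}
Let $H=-\nabla\cdot a\nabla+V$ in the form sense. Here $a(x)$ is a real symmetric matrix with $c\le a\le C$, and $0\le V\in L^1_{\rm loc}$. We assume that $a$ and $V$ are measurable, smooth along rays, and satisfy
\[
|\mathcal D^ja|\le C,\quad|\mathcal D^jV|\le CV\quad(j\le N+1),\qquad \mathcal Da\le(2-c)a,\quad \mathcal DV\le-cV.
\]
Then $H^{(j)}=-\nabla\cdot((2-\mathcal D)^ja)\nabla+(-\mathcal D)^jV$. So (R) holds and $H'\ge cH$, and Theorems \ref{th:main} and \ref{th:simple} apply. This class contains $a=2+\sin\log|x|$, and also many-body Hamiltonians with repulsive Coulomb interactions.

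The hypothesis on the state can be checked without any knowledge of the spectral measure. Indeed $H\ge-c\Delta$, hence
\[
E_f([0,\rho])\le2\rho\bk f{(H+\rho)^{-1}f}\lesssim\int\frac{\rho\,|\hat f(\xi)|^2}{\rho+|\xi|^2}\,\dd\xi .
\]
So the hypothesis of Theorem \ref{th:simple}(3) holds as soon as $\int_{|\xi|\le r}|\widehat{A^jv}|^2\dd\xi\le Cr$ for $r>0$ and $j\le N$.

\subsection{Example 3: \textnormal{Potentials with local decay}}
Let $n\ge3$ and $H=-\Delta+V$, with $V\ge0$ and $|\mathcal D^jV|\le C\jap x^{-2s}$ for $0\le j\le N+1$ and some $s\ge1$. Assume, as in \cite{LS}, that $\jap x^{-s}$ is $H$-smooth. Hardy's inequality gives (R). Since $H'=2H-(2V+\mathcal DV)$, Remark \ref{re:smooth} gives (M). So Theorem \ref{th:simple} applies at every order, with no repulsivity or smallness condition on $V$. We do not claim that the abstract hypotheses of \cite{LS} imply (R) in general.

\subsection{Example 4: \textnormal{Degenerate and nonisolated thresholds}}
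Assume (R) and (M) with $N=1$, and let $u,Au\in\ce$. If $|\theta(\lambda)|\asymp\min(|\lambda|^\kappa,1)$ with $\kappa\ge1$, then \eqref{eq:master} gives $\psi_u(t)=O(t^{-1/(2\kappa)})$.

Next let $\sigma(H)=[0,1]$, and let $|\theta|$ be comparable to the distance to the middle-third Cantor set. Then $\|\jap{t\theta}^{-1}\|_{L^2(\Sigma)}^2\asymp\sum_n2^n\min(3^{-n},1/t)$. By Theorem \ref{th:main} the exact rate is $t^{-(1-d)/2}$, where $d=\log2/\log3$.

\section{Appendix}

We give two examples which show that neither requirement in (R) can be relaxed. Let $\ch=L^2(\R,\dd x)$ and $A=\ii\,\dd/\dd x$. Given $Z\in C^1(0,\infty)$ with $|\lambda Z'(\lambda)|\le1/2$, let $\gamma$ be the inverse of $\lambda\mapsto\log\lambda+Z(\lambda)$, and let $H$ be multiplication by $\gamma(x)$. Then $H_\tau=\gamma(x+\tau)$ and $\frac23H\le H'\le2H$, so (M) holds with $\theta(\lambda)=\lambda$. Moreover
\[
E_v'(\lambda)=|v(\log\lambda+Z(\lambda))|^2\,\big(1/\lambda+Z'(\lambda)\big).
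\]
Fix a nonzero $\zeta\in C_c^\infty((1,2))$, nonnegative and small in $C^1$. Fix also a real $g\in C_c^\infty((-1,1))$ equal to one on $[0,\log2]$.

\begin{example}\label{ex:eps}
\emph{Theorem \ref{th:eps} fails for $\eps=0$, even if $A^jv\in\ce$ for all $j$.} Let $\rho_n=\e^{-3n}$ and
\[
Z(\lambda)=\sum_{n\ge1}n^{-1}\zeta(\lambda/\rho_n)\sin(n\lambda/\rho_n).
\]
On $[\log\rho_n,\log2\rho_n]$ we have $|\gamma^{(j)}|\le C_j\rho_nn^{j-1}$ for $j\ge1$, and outside these intervals $\gamma(x)=\e^x$. Thus $|\gamma^{(j)}|\le C_j(1+\gamma)$, so $H\in C^\infty(A;\cg,\cg^*)$.

Put $v_n(x)=\rho_n^{1/4}g(x-\log\rho_n)$ and $u_n=H^{(k-1)/4}v_n$. The quantities $\|u_n\|$, $\|A^jv_n\|$ and $[A^jv_n]_2$ are bounded in $n$, for each $j$. We have
\[
E_{v_n}'(\rho_ny)=\rho_n^{-1/2}\big(g(\log y)^2/y+\zeta(y)\cos ny+n^{-1}\zeta'(y)\sin ny\big).
\]
At $t_n=n/\rho_n$ the Riemann--Lebesgue lemma gives
\[
t_n^{k/2}\psi_{u_n}(t_n)=n^{k/2}\Big(\frac12\int y^{(k-1)/2}\zeta(y)\,\dd y+o(1)\Big),
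\]
which is unbounded. Apply polarization and the uniform boundedness principle in the Fr\'echet space defined by the seminorms above. We get a single $v$, with all $A^jv\in\ce$, for which $t^{k/2}\psi_u(t)$ is unbounded.
\end{example}

\begin{example}
\emph{In {\rm(R)}, $N+1$ cannot be replaced by $N$.} Let
\[
Z(\lambda)=\zeta(\lambda)\sum_{n\ge1}n^{-2}2^{-nN}\sin(2^n\lambda).
\]
Then $Z\in C^N$ and $|\gamma^{(j)}|\le C\gamma$ for $j\le N$. For $v=g$ all the $A^jv$ lie in $\ce$, the vector $u=H^{(k-1)/4}v$ lies in $D(A^N)$, and $E_v'(\lambda)=g(\log\lambda)^2/\lambda+Z'(\lambda)$. At $t=2^n$, the first summand and the terms of the series with index different from $n$ contribute $O(t^{-\infty})$ to $\psi_u(t)$. The $n$-th term gives
\[
|\psi_u(2^n)|\asymp n^{-2}2^{-n(N-1)}\qquad(n\to\infty).
\]
So the conclusion of Theorem \ref{th:simple}(1) fails for $2N-2<k<2N$.
\end{example}

\end{document}
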